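\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\opt}{\operatorname{opt}}
\newcommand{\ap}{\operatorname{ap}}
\newcommand{\ATSP}{\ensuremath{\mathrm{ATSP}_{\mathrm{BA}}}}
\newcommand{\TSP}{\ensuremath{\mathrm{TSP}_{\mathrm{BA}}}}

\title{Parameterized TSP Below Average:\\ Directed Graphs and a Linear Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Given integer weights on an $n$-vertex complete graph or digraph, is there a Hamilton cycle whose weight is at least $k$ below the average? Gutin and Patel solved the undirected problem in time $2^{O(k^3\log k)}+O(n^7)$ and asked whether the directed problem is fixed-parameter tractable. We show that it is. In time $O(n^2+k^2)$, either problem reduces to deciding whether an unweighted graph on $O(k)$ vertices is Hamiltonian. This gives a deterministic algorithm with running time $2^{O(k)}+O(n^2)$, and a kernel with $O(k)$ vertices and $O(k^2)$ bits. A reduction in the other direction shows that the result is essentially optimal. We also prove that the problem stays fixed-parameter tractable when the average is lowered by a fixed fraction $\gamma<1/2$ of its distance to the assignment bound, and that for $1/2\le\gamma<1$ it becomes NP-complete with $k=1$.
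\end{abstract}

\section{Introduction}

An instance of the Asymmetric Travelling Salesman Problem (ATSP) is an integer weighting $w$ of the arcs of the complete digraph on $n\ge3$ vertices. The aim is to find a lightest Hamilton cycle, or \emph{tour}. The ordinary TSP is the symmetric case, in which $w(uv)=w(vu)$ for all $u,v$. We write $h(w)$ for the average weight of a tour, so $h(w)=dn$, where $d$ is the average weight of an arc.

Vizing \cite{Viz} showed that for TSP a tour of weight at most $h(w)$ can be found in polynomial time. This paper concerns the cost of doing better than that by a prescribed amount.

\bigskip\noindent
\textsc{Asymmetric Travelling Salesman Problem Below Average} (\ATSP)

\smallskip\noindent
\begin{tabular}{p{1.7cm}p{12cm}}
\textit{Instance}: & Integers $n\ge3$ and $k\ge1$, and an integer weighting $w$ of the complete digraph on $n$ vertices.\\
\textit{Question}: & Does some tour $H$ satisfy $w(H)\le h(w)-k$?
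\end{tabular}

\bigskip\noindent
The restriction to symmetric weightings is denoted by \TSP. Gutin and Patel \cite{GP} proved that \TSP{} is fixed-parameter tractable in $k$, with running time $O(k^3)!+O(k^3n)+O(n^7)$. They asked whether \ATSP{} is fixed-parameter tractable too. The question is Open Problem~8 in the survey of Gutin and Mnich \cite{GM}, and it is recalled in \cite{KS}. Our main theorem answers it and improves the symmetric bound in both $k$ and $n$.

\begin{theorem}\label{th:main}
There is a deterministic algorithm which, given an instance $(n,w,k)$ of \ATSP, runs in time $O(n^2+k^2)$ and returns either
\begin{itemize}
\item[{\rm(a)}] a tour $H$ with $w(H)\le h(w)-k$, or
\item[{\rm(b)}] an undirected graph on $O(k)$ vertices that is Hamiltonian if and only if such a tour exists.
\end{itemize}
In case {\rm(b)}, a Hamilton cycle of the graph can be converted into such a tour within the same time bound. In particular, \ATSP{} and \TSP{} can be solved, and a tour found if there is one, in deterministic time $2^{O(k)}+O(n^2)$.
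\end{theorem}

As in \cite{GP}, arithmetic operations, including rounding, have unit cost. All numbers that occur have $O(\log n+\log k+\log(2+\max_e|w(e)|))$ bits. The next statement explains in what sense Theorem~\ref{th:main} is optimal.

\begin{corollary}\label{co:opt}
\leavevmode
\begin{itemize}
\item[{\rm(a)}] Both \ATSP{} and \TSP{} have kernels with $O(k)$ vertices and $O(k^2)$ bits. Unless ${\rm NP}\subseteq{\rm coNP/poly}$, neither has a kernel with $O(k^{2-\varepsilon})$ bits for any $\varepsilon>0$.
\item[{\rm(b)}] Let $f$ be non-decreasing. If Hamiltonicity of $N$-vertex graphs can be decided in time $f(N)$, then \ATSP{} can be decided in time $f(O(k))+O(n^2+k^2)$. If \TSP{} can be decided in time $f(k)n^{O(1)}$, then Hamiltonicity can be decided in time $f(N)N^{O(1)}$.
\item[{\rm(c)}] Every deterministic algorithm for \TSP{} needs time $\Omega(n^2)$, even for $k=1$.
\end{itemize}
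\end{corollary}

So the best possible dependence on $k$ is that of Hamiltonicity on $\Theta(k)$ vertices, whatever this turns out to be. Recent preprints give subexponential algorithms for Hamiltonicity. The algorithm of \cite{ALSX} is randomised and takes time $2^{O(N/\log^{1/2-\delta}N)}$ for any fixed $\delta\in(0,1/2)$, and that of \cite{Gas} is deterministic and takes time $2^{o(N)}$. By Corollary~\ref{co:opt}(b), the latter decides \ATSP{} in time $2^{o(k)}+O(n^2)$. None of our proofs relies on these preprints.

Theorem~\ref{th:main} rests on a structural result. A \emph{shift} of $w$ is a weighting of the form $w^*(uv)=w(uv)-a_u-b_v$. Shifting changes the weight of every tour by the same amount. Let $\opt(w)$ be the least weight of a tour, and let $\ap(w)$ be the \emph{assignment bound}, the least weight of a spanning collection of disjoint directed cycles (cycles of length two are allowed).

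\begin{theorem}\label{th:struct}
Let $w$ be an integer weighting of the complete digraph on $n\ge3$ vertices.
\begin{itemize}
\item[{\rm(a)}] In time $O(n^2)$ we can find a tour $H$ and a non-negative integer shift $w^*$ of $w$ with
\[
h(w)-w(H)\ge h(w^*)/192 .
\]
\item[{\rm(b)}] In time $O(n^3)$ we can find a tour $H$ and a non-negative integer shift $w^*$ of $w$ with $h(w^*)=h(w)-\ap(w)$ and
\[
h(w)-w(H)\ge\frac{n-3}{2(n-2)}\,\bigl(h(w)-\ap(w)\bigr).
\]
For every even $n$ there is a symmetric weighting with $h(w)>\ap(w)$ for which no tour does better.
\end{itemize}
\end{theorem}

Every non-negative shift satisfies $h(w)-\opt(w)\le h(w^*)$. Hence the two parts approximate the largest possible saving $h(w)-\opt(w)$ within factors $1/192$ and $1/2-O(1/n)$, respectively. Part (b) also shows that if no tour saves $k$, then some non-negative shift has total weight at most $(2+O(1/n))kn$. The corresponding result of \cite{GP} applies to symmetric weightings with $n>5000(k+1)$. It gives an equivalent weighting, possibly of mixed sign, with total absolute weight at most $4000kn$.

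Part (b) suggests replacing the average by a smaller bound. We determine how far one can go.

\begin{theorem}\label{th:gamma}
Fix a rational $\gamma\in[0,1)$, and consider the problem of deciding whether some tour $H$ satisfies
\[
w(H)\le h(w)-\gamma\bigl(h(w)-\ap(w)\bigr)-k .
\]
If $\gamma<1/2$, it can be solved in time $2^{O_\gamma(k)}+O(n^3)$. If $\gamma\ge1/2$, it is NP-complete, even for $k=1$ and symmetric weightings.
\end{theorem}

\medskip\noindent
{\bf Related work}
Problems parameterised above or below a guaranteed value were studied systematically by Mahajan, Raman and Sikdar \cite{MRS}, and \cite{GM} surveys the area. We know of no earlier improvement on the running time in \cite{GP}.

Our overall plan is that of Gutin and Patel: either find a good tour, or pass to an equivalent weighting of small total weight. We also take from them the extension of a matching of negative edges to a tour, and the use of a small exceptional set of vertices outside which a Dirac-type argument applies.

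The closest kernel is due to Jansen, Kozma and Nederlof \cite{JKN}. They used a crown reduction (see \cite{CFJ}) to shrink an unweighted, undirected Hamiltonicity instance that is $s$ vertices away from a clique to $3s$ vertices. Lemma~\ref{le:kernel} extends their idea to arcs with weights.

Building a tour from an optimal assignment is the classical method of patching \cite{Karp79}. Approximation relative to the \emph{worst} tour is studied in \cite{HasKhu}, and approximation relative to a random solution, for constraint satisfaction problems, in \cite{HV}. Other standard tools are credited where they are used.

\medskip\noindent
{\bf Organisation}
Section~\ref{se:not} fixes notation and Section~\ref{se:over} outlines the argument. Section~\ref{se:der} contains the derandomisation we need. Theorem~\ref{th:struct} is proved in Section~\ref{se:struct}, and the remaining results in Section~\ref{se:alg}.

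\section{Notation and Terminology}\label{se:not}

Throughout, $V$ and $E$ are the vertex set and arc set of the complete digraph on $n\ge3$ vertices. Paths and cycles in digraphs are directed, and we identify a spanning subgraph with its set of arcs. An arc $e$ has tail $e^-$ and head $e^+$.

Weightings take rational values unless we say that they are integer. We set $w(vv)=0$ for every weighting $w$ and vertex $v$. For $G\subseteq E$, $A,B\subseteq V$ and $v\in V$, put
\[
w(G)=\sum_{e\in G}w(e),\quad w(A,B)=\sum_{a\in A,\,b\in B}w(ab),\quad w^+(v)=w(\{v\},V),\quad w^-(v)=w(V,\{v\}).
\]
Then $h(w)=w(E)/(n-1)$. We write $\overline A=V\setminus A$.

A \emph{cycle cover} is a spanning subgraph in which all in-degrees and out-degrees equal one. The shift $w^*(uv)=w(uv)-a_u-b_v$ lowers the weight of every cycle cover by $\sum_v(a_v+b_v)$. So shifting preserves both $h(w)-\ap(w)$ and the \emph{saving} $h(w)-w(H)$ of each tour $H$.

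A \emph{linear forest} is a spanning subgraph made up of vertex-disjoint paths, where a single vertex counts as a path. Suppose that a linear forest $G$ has $m\ge2$ paths, the $i$th running from $s_i$ to $t_i$. The tours containing $G$ correspond to the cyclic orders of these paths, so their average weight is
\begin{equation}\label{eq:cond}
h(w\mid G)=w(G)+\frac1{m-1}\sum_{i\ne j}w(t_is_j).
\end{equation}

\section{Overview}\label{se:over}

{\bf Structural result}
For Theorem~\ref{th:struct}(a) we shift $w$ so that the weights leaving each vertex sum to zero, as do those entering it. We then find a matching of negative arcs, together with vertex potentials of comparable total that make all weights non-negative. Forcing a part of the matching into a random tour gains an amount linear in that part, while the side effects are only quadratic. So a suitable constant fraction of the matching gives the required saving. For Theorem~\ref{th:struct}(b) we keep about half the arcs of an optimal cycle cover and reconnect the pieces at random.

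\medskip\noindent
{\bf Algorithmic result}
If this does not save $k$, we may assume that the weights are non-negative integers and that $h(w)=O(k)$. Outside a set $X$ of $O(k)$ vertices, most arcs at each vertex have weight zero, so only the arcs meeting $X$ matter. An exchange argument bounds the weight of each arc of an optimal tour in terms of the average weights at its ends. As a result, only $O(k)$ triples (vertex of $X$, direction, weight) are relevant. A crown reduction on these triples leaves $O(k)$ vertices. The same exchange argument lets us encode the remaining weights with $O(k)$ further vertices.

\section{Derandomisation}\label{se:der}

We use the method of conditional expectations twice. The first lemma is a version of the greedy expectation algorithm (see \cite{GY}). We include its proof because we need the running time.

\begin{lemma}\label{le:derand}
Given a weighting $w$ and a linear forest $G$ with at least two paths, we can find in time $O(n^2)$ a tour $H\supseteq G$ with $w(H)\le h(w\mid G)$.
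\end{lemma}

\begin{proof}
In the notation of \eqref{eq:cond}, compute $R_i=\sum_{j\ne i}w(t_is_j)$, $R'_j=\sum_{i\ne j}w(t_is_j)$ and $S=\sum_iR_i$. If $m=2$, only one tour contains $G$. If $m\ge3$, then $h(w\mid G)$ is the mean, over $2\le j\le m$, of
\[
h(w\mid G\cup\{t_1s_j\})=w(G)+w(t_1s_j)+\frac{S-R_1-R'_j+w(t_1s_j)-w(t_js_1)}{m-2}.
\]
Add to $G$ an arc $t_1s_j$ that minimises this expression, and repeat. Each choice takes time $O(n)$, as does updating the sums.
\end{proof}

\begin{lemma}\label{le:bits}
Let $P$ be a multilinear polynomial of degree at most two in at most $n$ variables. In time $O(n^2)$ we can find a $0$--$1$ point at which $P$ is at most its mean over all such points.
\end{lemma}

\begin{proof}
The mean is $P(\frac12,\dots,\frac12)$. Since $P$ is affine in each variable, we can move the coordinates to $0$ or $1$, one at a time, without increasing $P$. Each move takes time $O(n)$.
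\end{proof}

\section{The structural result}\label{se:struct}

This section proves Theorem~\ref{th:struct}. Part (a) needs three short preliminaries.

\begin{proposition}\label{pr:centre}
In time $O(n^2)$ we can find a shift $c$ of $w$ with $c^+(v)=c^-(v)=0$ for all $v\in V$.
\end{proposition}

\begin{proof}
Write $h=h(w)$ and let $c(uv)=w(uv)-a_u-b_v$, where
\[
a_v=\frac{(n-1)w^+(v)+w^-(v)-nh/2}{n(n-2)},\qquad
b_v=\frac{w^+(v)+(n-1)w^-(v)-nh/2}{n(n-2)}.
\]
Then $\sum_va_v=\sum_vb_v=h/2$ and $(n-1)a_v-b_v=w^+(v)-h/2$. Hence
\[
c^+(v)=w^+(v)-(n-1)a_v-(h/2-b_v)=0.
\]
The calculation for $c^-(v)$ is symmetric.
\end{proof}

The next lemma is the local-ratio algorithm for weighted matching \cite{BBFR,PS}.

\begin{lemma}\label{le:match}
Given a weighting $c$, we can find in time $O(n^2)$ numbers $p_v\ge0$ $(v\in V)$ and a set $M$ of vertex-disjoint arcs such that
\begin{itemize}
\item[{\rm(i)}] $c(uv)+p_u+p_v\ge0$ for all $uv\in E$;
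\item[{\rm(ii)}] $c(uv)\le c(vu)$ for all $uv\in M$;
\item[{\rm(iii)}] $c(M)\le-\frac12\sum_vp_v$.
\end{itemize}
\end{lemma}

\begin{proof}
From each pair of opposite arcs select one of least weight. Start with all $p_v=0$ and scan the selected arcs. If the current arc $e=uv$ has $\delta_e:=-c(e)-p_u-p_v>0$, put $e$ on a stack and add $\delta_e$ to both $p_u$ and $p_v$. After the scan, (i) holds. Now empty the stack, last arc first, adding each arc to $M$ if it is vertex-disjoint from those already added. Clearly (ii) holds.

For $e\in M$, the number $-c(e)$ is the sum of $\delta_e$ and of the $\delta_f$ for all arcs $f$ that meet $e$ and were stacked before it. Every stacked arc $f$ either lies in $M$ or meets an arc of $M$ that was stacked after it. So $-c(M)\ge\sum_f\delta_f=\frac12\sum_vp_v$.
\end{proof}

\begin{lemma}\label{le:round}
Let $w$ be an integer weighting and let $w_1(uv)=w(uv)-a_u-b_v$ be a non-negative shift of it. Given the $a_v$ and $b_v$, we can find in time $O(n^2)$ a non-negative integer shift $w^*$ of $w$ with $h(w^*)\le h(w_1)$.
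\end{lemma}

\begin{proof}
For $\theta\in[0,1)$ let $a_v^\theta=\lfloor a_v+\theta\rfloor$ and $b_v^\theta=-\lfloor\theta-b_v\rfloor$. For every arc $uv$,
\[
a_u^\theta+b_v^\theta<a_u+b_v+1\le w(uv)+1 .
\]
By integrality, $w^\theta(uv):=w(uv)-a_u^\theta-b_v^\theta\ge0$.

If $\theta$ is uniformly distributed, then $a_v^\theta$ and $b_v^\theta$ have means $a_v$ and $b_v$. So $h(w^\theta)=h(w)-\sum_v(a_v^\theta+b_v^\theta)$ has mean $h(w_1)$. This is a right-continuous step function of $\theta$ whose jumps occur only at the fractional parts of the numbers $-a_v$ and $b_v$. Evaluate it at these points and at $0$, in time $O(n)$ each, and take the best.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:struct}(a)]
Take $c$ from Proposition~\ref{pr:centre}, so that $h(c)=0$. Apply Lemma~\ref{le:match} to $c$ and put $\mu=2\sum_vp_v$. Then $c(M)\le-\mu/4$. The weighting $c(uv)+p_u+p_v$ is a non-negative shift of $w$ with average tour weight $\mu$, so Lemma~\ref{le:round} gives a non-negative integer shift $w^*$ with $h(w^*)\le\mu$. It remains to find a tour $H$ with $c(H)\le-\mu/192$.

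For $Q\subseteq M$ define
\[
I(Q)=\sum_{e,f\in Q,\ e\ne f}\max\{c(e^-f^+),0\}.
\]
As $c(E)=0$, the positive weights of $c$ have the same total as the absolute values of its negative weights. By Lemma~\ref{le:match}(i), this total is at most $\sum_{uv\in E}(p_u+p_v)=(n-1)\mu$. Therefore $I(M)\le(n-1)\mu$.

\medskip\noindent
{\bf Claim} For every $Q\subseteq M$ we have $h(c\mid Q)\le c(Q)+3I(Q)/(n-1)$.

\smallskip\noindent
Regard $Q$ as a linear forest. It has $m\ge\lceil n/2\rceil$ paths, so $m-1\ge(n-1)/3$. Let $A$ and $B$ be the sets of tails and heads of the arcs in $Q$. The last vertices of the paths form $\overline A$, and their first vertices form $\overline B$. The choice of $c$ gives $c(\overline A,\overline B)=-c(A,\overline B)=c(A,B)$. Hence, by Lemma~\ref{le:match}(ii),
\[
\sum_{i\ne j}c(t_is_j)=c(A,B)-\sum_{uv\in Q}c(vu)\le I(Q)+\sum_{uv\in Q}\bigl(c(uv)-c(vu)\bigr)\le I(Q).
\]
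The claim now follows from \eqref{eq:cond}.

\medskip
Distribute the arcs of $M$ one at a time among $24$ classes $Q_1,\dots,Q_{24}$, always choosing a class for which $\sum_iI(Q_i)$ increases least. The increase is at most $1/24$ of the increase in $I(\bigcup_iQ_i)$. So in time $O(n^2)$ we obtain a partition of $M$ with $\sum_iI(Q_i)\le(n-1)\mu/24$. By the claim,
\[
\sum_{i=1}^{24}h(c\mid Q_i)\le-\frac\mu4+\frac\mu8=-\frac\mu8 .
\]
Thus $h(c\mid Q_i)\le-\mu/192$ for some $i$, and Lemma~\ref{le:derand} supplies the tour.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:struct}(b)]
The Hungarian method finds, in time $O(n^3)$, a cycle cover $F$ of least weight together with an integer optimal dual solution (see \cite[Chapter~17]{Sch}). In our terms, the dual solution is a non-negative integer shift $w^*$ that vanishes on $F$. In particular $h(w^*)=h(w)-\ap(w)$. Put
\[
\beta=\frac{w^*(E)}{2(n-2)}=\Bigl(1-\frac{n-3}{2(n-2)}\Bigr)h(w^*).
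\]
We need a tour $H$ with $w^*(H)\le\beta$. If $F$ is a tour, take $H=F$. So assume that $F$ has at least two cycles.

Choose a random set $A\subseteq F$ as follows. In each cycle of $F$ fix two arcs, and toss a fair coin to decide which one of the two goes into $A$. Put each remaining arc of $F$ into $A$ with probability $1/2$. All coins are independent. Every arc of $F$ lies in $A$ with probability $1/2$, and any two lie in $A$ together with probability at most $1/4$. Let
\[
S(A)=\sum_{e,f\in A,\ e\ne f}w^*(e^-f^+).
\]
Since $w^*\ge0$, we have $\mathbb E\,S(A)\le w^*(E)/4=\beta(n/2-1)=\beta\,\mathbb E(|A|-1)$. Now $S(A)-\beta(|A|-1)$ is a multilinear polynomial of degree at most two in the coin tosses. So Lemma~\ref{le:bits} finds an outcome with $S(A)\le\beta(|A|-1)$.

The set $A$ meets every cycle of $F$, so $F\setminus A$ is a linear forest with $|A|\ge2$ paths. These paths start at the heads and end at the tails of the arcs in $A$. As $w^*$ is non-negative and vanishes on $F$, equation \eqref{eq:cond} gives
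\[
h(w^*\mid F\setminus A)\le\frac{S(A)}{|A|-1}\le\beta .
\]
Lemma~\ref{le:derand} gives the required tour.

Finally, let $n$ be even. Give weight $0$ to the arcs of $n/2$ disjoint $2$-cycles and weight $1$ to all other arcs. Then $\ap(w)=0$, $h(w)=n(n-2)/(n-1)$ and $\opt(w)=n/2$. So $h(w)-\opt(w)=\frac{n-3}{2(n-2)}h(w)$.
\end{proof}

\section{Algorithms}\label{se:alg}

The main work in this section is the following reduction. The numbers $\lambda_v$ in it will allow us to remove the weights afterwards.

\begin{lemma}\label{le:kernel}
Let $w$ be a non-negative integer weighting and let $\tau\ge1$ be an integer with $h(w)\le\tau$. In time $O(n^2)$ we can construct a digraph $D$ with $3\le|V(D)|\le76\tau$, a non-negative integer weighting $w'$ of its arcs, and integers $\lambda_v\ge0$ $(v\in V(D))$ such that
\begin{itemize}
\item[{\rm(i)}] $\sum_v\lambda_v\le83\tau$, and $w'(uv)\le\lambda_u+\lambda_v$ for every arc $uv$ of $D$;
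\item[{\rm(ii)}] $D$ has a Hamilton cycle of weight at most $\opt(w)$;
\item[{\rm(iii)}] any Hamilton cycle $H'$ of $D$ can be converted in time $O(n^2)$ into a tour $H$ with $w(H)=w'(H')$.
\end{itemize}
\end{lemma}

We prepare for the proof with three auxiliary results. For a non-negative weighting $w$, let $\rho^\pm(v)=w^\pm(v)/(n-1)$, so that $\sum_v\rho^+(v)=\sum_v\rho^-(v)=h(w)$. Call an arc $uv$ \emph{light} if
\[
w(uv)\le2\rho^+(u)+2\rho^-(v)+\frac{2h(w)}{n-2}.
\]

\begin{lemma}\label{le:light}
If $w$ is non-negative, then every arc of an optimal tour is light.
\end{lemma}

\begin{proof}
Write the tour as $v_1\cdots v_nv_1$, where $uv=v_nv_1$ is the arc in question. For $1\le i<j\le n-1$, compare it with the tour
\[
v_1\cdots v_i\;v_{j+1}\cdots v_n\;v_{i+1}\cdots v_j\;v_1 .
\]
This tour replaces $uv$, $v_iv_{i+1}$ and $v_jv_{j+1}$ by $v_iv_{j+1}$, $uv_{i+1}$ and $v_jv$. Optimality and non-negativity give
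\[
w(uv)\le w(v_iv_{j+1})+w(uv_{i+1})+w(v_jv).
\]
Sum over all pairs $i<j$. The arcs $v_iv_{j+1}$ are distinct, and each value of $i$ or of $j$ occurs at most $n-2$ times. Hence
\[
\binom{n-1}2w(uv)\le w(E)+(n-2)\bigl(w^+(u)+w^-(v)\bigr),
\]
which says that $uv$ is light.
\end{proof}

The next lemma provides the crown. A version of it follows from K\H{o}nig's theorem. To stay within quadratic time we avoid computing a maximum matching, and use instead a procedure in the style of the push--relabel method \cite{GT}.

\begin{lemma}\label{le:crown}
Given a bipartite graph with sides $L$ and $Y$, each of size at most $n$, we can find in time $O(n^2)$ sets $C\subseteq Y$ and $L'\subseteq L$ and an injection $\phi:L'\to Y\setminus C$ such that
\begin{itemize}
\item[{\rm(i)}] each $\ell\in L'$ is adjacent to $\phi(\ell)$;
\item[{\rm(ii)}] every $\ell\in L$ with a neighbour outside $C$ belongs to $L'$;
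\item[{\rm(iii)}] $|C|+|L'|\le2|L|$.
\end{itemize}
\end{lemma}

\begin{proof}
Call the members of $L$ \emph{labels}. At any time each label is \emph{waiting}, \emph{matched} or \emph{retired}, and each $y\in Y$ has an integer \emph{height} $\eta(y)$. Initially $C=\emptyset$, all labels are waiting and all heights are zero. Let $Y_j=\{y\in Y\setminus C:\eta(y)\ge j\}$. The matched labels are always paired, along edges, with the vertices of $Y_1$. We maintain three invariants.
\begin{itemize}
\item[(I1)] If $\ell$ is matched to $y$, then all neighbours of $\ell$ outside $C$ have height at least $\eta(y)-1$.
\item[(I2)] $|Y_{j+1}|\le|Y_j|/2$ for all $j\ge1$.
\item[(I3)] Retired labels have no neighbours outside $C$, and there are at least $|C|/2$ of them.
\end{itemize}

While some label $\ell$ is waiting, perform the following step. If $\ell$ has no neighbour outside $C$, retire it. Otherwise choose a neighbour $y\notin C$ of least height, say $j$. Raise $\eta(y)$ to $j+1$, match $\ell$ to $y$, and let the former partner of $y$, if any, wait. This preserves (I1) and (I3).

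Of the sets $Y_i$, only $Y_{j+1}$ has grown. So (I2) can fail only if $j\ge1$ and $|Y_{j+1}|>|Y_j|/2$. In that case, finish the step as follows: retire the partners of $Y_{j+1}$, let the partners of $Y_j\setminus Y_{j+1}$ wait, and move all of $Y_j$ into $C$. By (I1), the newly retired labels have no neighbours outside the enlarged set $C$, so (I3) still holds. Also (I2) is restored, since $Y_i$ is now empty for $i\ge j$, while $Y_1,\dots,Y_j$ have all lost the same vertices.

By (I3) we always have $|C|+|Y_1|\le2|L|$. Thus at most $2|L|$ vertices ever receive a positive height. By (I2), we have $|Y_j|\le2^{1-j}n$ for $j\ge1$ at the start of each step. So the heights are bounded and the procedure stops. The final matching gives $L'$ and $\phi$, and (i)--(iii) hold.

It remains to bound the running time. Each label searches for a neighbour of height zero with a pointer that only moves forward through its adjacency list. This costs $O(n^2)$ in total. Once the pointer has reached the end, the label instead scans its whole list at each of its steps, deleting the members of $C$ that it meets. The deletions cost $O(n^2)$ in total. If a scan selects a vertex $y$ of height $j\ge1$, then all surviving entries lie in $Y_j$, and we charge their number, at most $2^{1-j}n$, to $y$. A vertex is selected at most once at each height, so it is charged at most $2n$. The total charge is therefore $O(n^2)$. Finally, we keep counters for the sizes $|Y_j|$, and each enlargement of $C$ takes time $O(n)$ and retires at least one label.
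\end{proof}

We also need a simple Dirac-type statement.

\begin{proposition}\label{pr:dense}
Suppose that a digraph on $N\ge2$ vertices has all in-degrees and out-degrees at least $N-1-\sigma$, where $0\le\sigma<N/3$. Then we can find a Hamilton cycle in it in time $O(N^2)$.
\end{proposition}

\begin{proof}
Extend a path greedily until it contains all out-neighbours of its last vertex. The arc to the earliest of these closes a cycle of length at least $N-\sigma>2\sigma$. For a vertex $v$ outside the current cycle, at most $2\sigma$ arcs $ab$ of the cycle are such that $av$ or $vb$ is missing. So $v$ can be inserted, in time $O(N)$. Insert the remaining vertices one by one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:kernel}]
We shall have $V(D)\subseteq V$, and every arc of $D$ will either be light and keep its weight, or be given weight zero. Put
\[
\lambda_v=\Bigl\lceil2\rho^+(v)+2\rho^-(v)+\frac{h(w)}{n-2}\Bigr\rceil .
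\]
Then $w'(uv)\le\lambda_u+\lambda_v$ on $D$, and $\sum_{v\in V(D)}\lambda_v\le7\tau+|V(D)|$. So (i) will follow from the bound on $|V(D)|$.

If $n\le48\tau$, let $D$ have vertex set $V$ and consist of all light arcs. Lemma~\ref{le:light} gives (ii), and (iii) is trivial. From now on assume $n>48\tau$. Let
\[
X=\{v\in V:\rho^+(v)>1/6\text{ or }\rho^-(v)>1/6\},\qquad Y=\overline X .
\]
Then $|X|\le12\tau$ and $|Y|>36\tau$.

Define a bipartite graph with sides $L$ and $Y$ as follows. For each light arc $xy$ with $x\in X$ and $y\in Y$, join the label $(x,+,w(xy))$ to $y$. For each light arc $yx$ with $x\in X$ and $y\in Y$, join the label $(x,-,w(yx))$ to $y$. Let $L$ be the set of labels that occur.

Since $2h(w)/(n-2)<1/6$, every label $(x,\pm,i)$ satisfies $0\le i\le2\rho^\pm(x)+1/2$. For $\rho\ge0$, the interval $[0,2\rho+1/2]$ contains at most $1+4\rho$ integers, as one sees by treating $\rho<1/4$ and $\rho\ge1/4$ separately. Hence
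\[
|L|\le2|X|+8h(w)\le32\tau<n .
\]
Apply Lemma~\ref{le:crown}, and choose a set $Z$ with $C\cup\phi(L')\subseteq Z\subseteq Y$ and $|Z|=\min\{|Y|,64\tau\}$. Note that $|Z|>36\tau>|X|$.

Let $D$ have vertex set $X\cup Z$, so $3\le|V(D)|\le76\tau$. Its arcs are the light arcs within $X\cup Z$ that meet $X$, with their original weights, and all arcs within $Z$, with weight zero. The construction takes time $O(n^2)$.

An \emph{$X$-system} is a linear forest on $V$ in which every arc meets $X$ and every vertex of $X$ is an internal vertex of a path. It has at most $2|X|$ arcs, and all its paths start and end in $Y$.

\medskip\noindent
{\bf Claim 1} Every $X$-system $G$ can be extended in time $O(n^2)$ to a tour of weight $w(G)$.

\smallskip\noindent
The forest $G$ has $N\ge n-2|X|>n/2$ paths. Form a digraph on these paths, with an arc from $P$ to $P'\ne P$ whenever the arc from the last vertex of $P$ to the first vertex of $P'$ has weight zero. The weights are non-negative integers, so at most $\sigma=(n-1)/6<N/3$ arcs of non-zero weight leave any vertex of $Y$, and at most $\sigma$ enter it. Proposition~\ref{pr:dense} now proves the claim.

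\medskip
Since $|Z|>|X|$, any Hamilton cycle $H'$ of $D$ has an arc within $Z$. Deleting all such arcs leaves the arcs of an $X$-system of weight $w'(H')$. So Claim~1 proves (iii).

\medskip\noindent
{\bf Claim 2} There is an $X$-system of weight at most $\opt(w)$ whose arcs all belong to $D$.

\smallskip\noindent
Let $G$ consist of the arcs of an optimal tour that meet $X$. As $2|X|<n$, this is an $X$-system. Its weight is at most $\opt(w)$, and its arcs are light by Lemma~\ref{le:light}.

Consider an arc $xy\in G$ with $x\in X$ and $y\in Y\setminus C$. The label $\ell=(x,+,w(xy))$ is adjacent to $y$, so $\ell\in L'$. Replace $xy$ by $x\phi(\ell)$, which is a light arc of the same weight. In the same way, replace each arc $yx\in G$ with $x\in X$ and $y\in Y\setminus C$ by $\phi(\ell)x$, where $\ell=(x,-,w(yx))$. Make all these replacements simultaneously, and call the result $G'$.

In-degrees and out-degrees in $X\cup C$ are unchanged. Different replaced arcs have different labels and $\phi$ is injective, so each vertex of $Y\setminus C$ meets at most one arc of $G'$. A cycle in $G'$ would therefore avoid $Y\setminus C$ and lie in $G$, which is impossible. Hence $G'$ is an $X$-system with $w(G')=w(G)$, and its arcs belong to $D$. This proves the claim.

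\medskip
The arcs of $G'$ partition $X\cup Z$ into paths that start and end in $Z$. Joining these paths cyclically by arcs within $Z$ gives a Hamilton cycle of $D$ of weight $w(G')$. This proves (ii).
\end{proof}

Next we remove the weights.

\begin{lemma}\label{le:unweight}
Let $D$ be a digraph on at least three vertices with a non-negative integer weighting $w'$. Let $T\ge0$ and $\lambda_v\ge0$ $(v\in V(D))$ be integers with $w'(uv)\le\lambda_u+\lambda_v$ for every arc $uv$, and put $N=|V(D)|+\sum_v\lambda_v+T$. In time $O(N^2)$ we can construct an undirected graph on $O(N)$ vertices that is Hamiltonian if and only if $D$ has a Hamilton cycle of weight at most $T$. A Hamilton cycle of the graph yields such a cycle of $D$ in time $O(N^2)$.
\end{lemma}

\begin{proof}
We first turn weight into a count of missed vertices. Replace each vertex $v$ of $D$ by a path $v_{-\lambda_v}\cdots v_0\cdots v_{\lambda_v}$. For each arc $uv$ of $D$, write $w'(uv)=i+j$ with $0\le i\le\lambda_u$ and $0\le j\le\lambda_v$, and add the arc from $u_{\lambda_u-i}$ to $v_{j-\lambda_v}$. Call this digraph $D_1$. The vertices $v_0$ are \emph{compulsory} and the others are \emph{optional}.

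A cycle of $D_1$ can enter the path of $v$ only at an index at most $0$, and leave it only at an index at least $0$. Each visit to the path thus passes through $v_0$, so there is at most one visit. It follows that the cycles of $D_1$ containing all compulsory vertices correspond to the Hamilton cycles of $D$. Under this correspondence, the number of vertices missed in $D_1$ equals the weight in $D$.

Now construct $D_2$ from $D_1$.
\begin{itemize}
\item Split one compulsory vertex into two compulsory vertices: $s$, which takes its out-arcs, and $s'$, which takes its in-arcs.
\item Replace each optional vertex $q$ by a triple $q^1,q^2,q^3$, with arcs in both directions between $q^1$ and $q^2$ and between $q^2$ and $q^3$. The arcs that entered $q$ now enter $q^1$, and those that left $q$ now leave $q^3$.
\item Add new vertices $z_0,\dots,z_T$ and the path $s'z_0\cdots z_Ts$. For every optional $q$ and every $1\le i\le T$, add the arcs $z_{i-1}q^3$ and $q^1z_i$.
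\end{itemize}
Call the arcs inherited from $D_1$ \emph{old}.

Suppose that a cycle of $D_1$ contains all compulsory vertices and misses at most $T$ vertices. It gives a path from $s$ to $s'$ in $D_2$. Close this path along $s'z_0\cdots z_Ts$, replacing the arc $z_{i-1}z_i$ by $z_{i-1}q^3q^2q^1z_i$ when $q$ is the $i$th missed vertex. The result is a Hamilton cycle of $D_2$.

Conversely, take a Hamilton cycle of $D_2$. As $q^2$ has only two neighbours, each triple is traversed either \emph{forwards}, as $q^1q^2q^3$, or \emph{backwards}, as $q^3q^2q^1$. A forward triple is entered and left by old arcs. A backward triple meets no old arc of the cycle and is entered from one of $z_0,\dots,z_{T-1}$, so there are at most $T$ backward triples. At compulsory vertices the cycle uses only old arcs, apart from $s'z_0$ and $z_Ts$. A Hamilton cycle contains no shorter cycle, so its old arcs and forward triples form a single path from $s$ to $s'$ through all compulsory vertices. This gives a cycle of $D_1$ that misses exactly the vertices corresponding to backward triples.

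Thus $D_2$ is Hamiltonian if and only if $D$ has a Hamilton cycle of weight at most $T$. Finally, apply Karp's reduction \cite{Karp72} from directed to undirected Hamiltonicity, which triples the number of vertices. Both the construction and the recovery of the cycle take time $O(N^2)$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The algorithm has four steps.
\begin{itemize}
\item[1.] Compute $H$ and $w^*$ as in Theorem~\ref{th:struct}(a). If $h(w^*)\ge192k$, return $H$. (Time $O(n^2)$.)
\item[2.] Put $T=\lfloor h(w^*)\rfloor-k$. A tour saves at least $k$ if and only if its $w^*$-weight is at most $T$. If $T<0$, return a fixed non-Hamiltonian graph.
\item[3.] Apply Lemma~\ref{le:kernel} to $w^*$ with $\tau=192k$. By (ii) and (iii) of that lemma, $D$ has a Hamilton cycle of weight at most $T$ if and only if $\opt(w^*)\le T$. (Time $O(n^2)$.)
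\item[4.] Apply Lemma~\ref{le:unweight} to $D$ and $T$, and return the resulting graph. Here $N=O(k)$. (Time $O(k^2)$.)
\end{itemize}
Lemmas~\ref{le:unweight} and~\ref{le:kernel}(iii) convert a Hamilton cycle of this graph into the required tour. The dynamic programme of Bellman \cite{Bel} and Held and Karp \cite{HK} finds such a cycle, if there is one, in time $2^{O(k)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:opt}]
We first give the reverse reduction. Given a graph on $N\ge3$ vertices, assign weight $0$ to its edges and weight $1$ to its non-edges, and let $k=\lfloor h(w)\rfloor\le N$. Since $0\le h(w)-k<1$, a tour saves at least $k$ if and only if it is a Hamilton cycle of the graph. If $k=0$, such a tour exists by averaging, and we output a fixed yes-instance instead. Together with Theorem~\ref{th:main}, this proves (b).

For (a), leave the input unchanged if it has at most $k^2$ bits, in which case $n=O(k)$. Otherwise Theorem~\ref{th:main} runs in polynomial time. If it returns a tour, output a fixed yes-instance. If it returns a graph, apply the reverse reduction. This produces an equivalent symmetric instance with $O(k)$ vertices, weights in $\{0,1\}$ and parameter $O(k)$.

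For the lower bound, Jansen and Pieterse \cite{JP} proved that Hamiltonicity of $N$-vertex graphs cannot be reduced in polynomial time to instances of any problem with $O(N^{2-\varepsilon})$ bits, unless ${\rm NP}\subseteq{\rm coNP/poly}$. The reverse reduction followed by a kernel with $O(k^{2-\varepsilon})$ bits would be such a reduction.

For (c), let $n\ge5$ and $k=1$. The zero weighting is a no-instance. Changing the weight of any one edge to $-2$ gives a yes-instance, since then $\opt(w)=-2$ and $h(w)=-4/(n-1)\ge-1$. So on the zero weighting an algorithm must read the weight of every edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gamma}]
Suppose that $\varepsilon:=1/2-\gamma>0$. If $n<2+1/\varepsilon$, use brute force. Otherwise $\frac{n-3}{2(n-2)}\ge\gamma+\varepsilon/2$. Take $H$ and $w^*$ from Theorem~\ref{th:struct}(b). The question is whether some tour has $w^*$-weight at most $(1-\gamma)h(w^*)-k$. If $h(w^*)\ge2k/\varepsilon$, then $H$ is such a tour. If not, apply Lemma~\ref{le:kernel} to $w^*$ with $\tau=\lceil2k/\varepsilon\rceil$, and compute $\opt(w^*)$ by dynamic programming on $D$ in time $2^{O(\tau)}$.

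Now suppose that $1/2\le\gamma<1$. The problem is clearly in NP, and we reduce from Hamiltonicity. Let $G$ be a non-complete graph on $m\ge3$ vertices, and put $K=2m-2$. Take two copies of each vertex, so that $n=2m$, and define a symmetric weighting. The edge between the two copies of a vertex has weight $0$. Edges between copies of adjacent vertices have weight $K$, and all other edges have weight $K+1$. Finally, add an integer $z\ge0$ to the weight of one edge of the last kind.

Clearly $\ap(w)=0$. Every tour has at least $m$ arcs of non-zero weight. It follows that, for every $z$, we have $\opt(w)\le Km$ if and only if $G$ is Hamiltonian.

For $z=0$ we have $h(w)\le2m(2m-2)(K+1)/(2m-1)=2Km$, so $(1-\gamma)h(w)\le Km$. Increasing $z$ by one increases $(1-\gamma)h(w)$ by $2(1-\gamma)/(2m-1)$, which lies strictly between $0$ and $1$. We can therefore find $z=O_\gamma(m^3)$ with $Km\le(1-\gamma)h(w)-1<Km+1$. For this $z$ and $k=1$, the answer is yes exactly when $G$ is Hamiltonian.
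\end{proof}

\section{Concluding Remarks}

We have not tried to optimise the constant in the $O(k)$ bound on the number of vertices. When time $O(n^3)$ is acceptable, part (b) of Theorem~\ref{th:struct} gives a much better constant than part (a).

Theorem~\ref{th:gamma} settles every fixed value of $\gamma$ in $[0,1)$. It does not cover the exact bound of Theorem~\ref{th:struct}(b), whose coefficient tends to $1/2$ from below.

\begin{problem}
Is it fixed-parameter tractable in $k$ to decide whether some tour has weight at most
\[
h(w)-\frac{n-3}{2(n-2)}\bigl(h(w)-\ap(w)\bigr)-k\,?
\]
\end{problem}

\end{document}
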